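\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,latexsym}
\usepackage[margin=2.5cm]{geometry}

\title{Reflection matrices and the spectrum of\\
time reversal invariant random Dirac operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theo}{Theorem}
\newtheorem{proposi}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{coro}{Corollary}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\AM}{{\mathbb A}}
\newcommand{\DM}{{\mathbb D}}
\newcommand{\GM}{{\mathbb G}}
\newcommand{\EE}{{\mathbf E}}
\newcommand{\pp}{{\mathbf p}}
\newcommand{\Cc}{{\mathcal C}}
\newcommand{\Dd}{{\mathcal D}}
\newcommand{\Jj}{{\mathcal J}}
\newcommand{\Kk}{{\mathcal K}}
\newcommand{\Mm}{{\mathcal M}}
\newcommand{\Rr}{{\mathcal R}}
\newcommand{\Ss}{{\mathcal S}}
\newcommand{\Tt}{{\mathcal T}}
\newcommand{\Vv}{{\mathcal V}}
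\newcommand{\Ww}{{\mathcal W}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\SO}{{\rm SO}}
\newcommand{\so}{{\rm so}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\maketitle

\begin{abstract}
By a theorem of Sadel and Schulz-Baldes, a well coupled random Dirac
operator with time reversal symmetry has singular spectrum if the number of
channels is even, and absolutely continuous spectrum of multiplicity two if
it is odd. In the second case the spectrum is pure when the Dirac peaks in
the potential have an absolutely continuous law. A short and self-contained
proof of the whole theorem is given, without Lyapunov exponents, Kotani
theory, the Goldsheid-Margulis criterion or the Jak\v si\'c-Last argument.
The multiplicity is obtained from martingale convergence for the two
half-line reflection matrices, and purity from an average over the unitary
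group.
\end{abstract}

\section{Introduction}

The object of this paper is the random Dirac operator with $L\in\NN$ channels
\begin{equation}
\label{eq-Dirac}
H\;=\;\Jj\,\partial\;+\;\Ww\;+\;\sum_{j\in\ZZ}\Vv_j\,\delta_{x_j}\;,
\qquad
\Jj\;=\;\begin{pmatrix} 0 & -\one \\ \one & 0\end{pmatrix}\;,
\end{equation}
acting on $L^2(\RR,\CC^{2L})$. The points $x_j$ form a translate of $\ZZ$.
The locally integrable potential $\Ww$ consists of independent and
identically distributed bumps between these points, and the peaks $\Vv_j$ are
also i.i.d. All the matrices $\Ww(x)$ and $\Vv_j$ are hermitian and time
reversal invariant:
\begin{equation}
\label{eq-TRS}
\Jj^*\,\overline{\Ww(x)}\,\Jj\;=\;\Ww(x)\;,\qquad
\Jj^*\,\overline{\Vv_j}\,\Jj\;=\;\Vv_j\;.
\end{equation}
Equivalently, $\Jj\Ww(x)$ and $\Jj\Vv_j$ lie in the Lie algebra $\so^*(2L)$ of
$\SO^*(2L)=\{\Tt\,|\,\Tt^*\Jj\Tt=\Jj,\;\Tt^t\Tt=\one\}$. The Coupling
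Hypothesis asks that, at each real energy, the transfer matrices over one cell
generate a Zariski dense semigroup in this group. Our aim is a simple proof of
the main result of \cite{SS}.

\begin{theo}[Sadel and Schulz-Baldes]
\label{theo-main}
Let $H$ be the random operator {\rm \eqref{eq-Dirac}} described in
{\rm Section~\ref{sec-random}}, with the symmetry {\rm \eqref{eq-TRS}}, and
assume the {\rm Coupling Hypothesis}.

\vspace{.1cm}

\noindent {\rm (i)} If $L$ is even, then almost surely $H$ has only singular
spectrum.

\vspace{.1cm}

\noindent {\rm (ii)} If $L$ is odd, then almost surely the absolutely
continuous spectrum of $H$ is all of $\RR$ and has multiplicity $2$. If
moreover the law of $\Jj\Vv_j$ is absolutely continuous on $\so^*(2L)$, then
almost surely $H$ has no singular spectrum.
\end{theo}

The proof in \cite{SS} has three large parts. It extends the Kotani theory of
\cite{KS} to complex potentials with Dirac peaks. It separates the Lyapunov
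exponents by adapting the criteria of \cite{GR,GM} to $\SO^*(2L)$. Finally it
excludes singular spectrum by comparing spectral measures as in \cite{JL}.
None of these parts, and none of the results just quoted, is used below.

\vspace{.1cm}

We work instead with the reflection matrices $R_\pm$ of the two half-lines,
which are antisymmetric contractions (Section~\ref{sec-refl}). The absolutely
continuous multiplicity is the sum of the ranks of $\one-R_\pm^*R_\pm$, and by
antisymmetry each rank has the parity of $L$ (Section~\ref{sec-Green}). This
much is Weyl theory, written out to keep the paper self-contained. Two short
arguments remain. The first shows that both ranks are at most one
(Section~\ref{sec-channels}). At almost every real energy, $R_\pm$ exists as a
boundary value and is a measurable function of the potential. By martingale
convergence it hardly depends on what lies behind a long piece of wire, and
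this is impossible if that piece transmits two channels. The second argument
shows that, for odd $L$, averaging over a rotation of a single peak gives an
$L^p$ bound on the imaginary part of the Green matrix, uniformly up to the
real axis (Section~\ref{sec-Absence}). Apart from the spectral theorem, the
outside input consists of the martingale convergence theorem and two textbook
facts on boundary values, which are stated where they are used.

\vspace{.1cm}

The proof gives somewhat more than Theorem~\ref{theo-main}. For odd $L$, every
time reversal invariant potential has absolutely continuous spectrum on all
of $\RR$ (Corollary~\ref{coro-odd}), and one random peak in an arbitrary
background makes it pure (Theorem~\ref{theo-pure}). No moment condition is
needed, and the Coupling Hypothesis is only used at almost every energy. On
the other hand, the results of \cite{SS} on Lyapunov exponents and on Kotani
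theory, which have an interest of their own, are bypassed and not reproved.

\vspace{.1cm}

Several of the ideas have a history. That an antisymmetric reflection matrix
of odd size forces a perfectly conducting channel is well known in physics
\cite{AS}, and Lemma~\ref{lem-parity} is a form of the Kramers degeneracy in
\cite{Bar}. The martingale and the passage to a degenerate limit of the random
maps in Section~\ref{sec-channels} are modeled on Furstenberg \cite{Fur} and
Guivarc'h and Raugi \cite{GR}. There a contraction property is used to
construct a random limit point. Here Fatou's theorem supplies the limit point
and contraction is deduced from it, which is why \cite{GM} is not needed. In
Section~\ref{sec-Absence} we keep an observation of \cite{SS}, namely that a
perturbation along a Kramers pair behaves like one of rank one, and prove it
in the unitary form familiar from Clark's theory \cite{Cla}. Deducing absolute
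continuity from an $L^p$ bound is a standard device \cite{Kle,Sim}.

\vspace{.1cm}

Among later works, the closest is by Bols and Cedzich \cite{BC}, who obtain
absolutely continuous edge spectrum for time reversal invariant lattice
insulators from a symmetric Wold decomposition. This is a counterpart of
Corollary~\ref{coro-odd}, and gives neither an upper bound on the multiplicity
nor purity. Bal and Wang \cite{BW} treat the protected transmission through
compactly supported perturbations of interface models. We know of no proof of
the complete Theorem~\ref{theo-main} other than the original one.

\section{Reflection matrices}
\label{sec-refl}

Nothing is random in this section and the next. After a translation, $x_j=j$.
As in \cite{SS}, the peak at $j$ stands for the jump condition
$\psi(j+)=\Mm_j\psi(j-)$ with $\Mm_j=e^{\Jj\Vv_j}$. We allow arbitrary
$\Mm_j\in\SO^*(2L)$ and any locally integrable hermitian $\Ww$ satisfying
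\eqref{eq-TRS}. Call $\psi:\RR\to\CC^{2L}$ admissible if it is absolutely
continuous on each $[j,j+1)$ and satisfies the jump conditions; in particular
$\psi(0)=\psi(0+)$. For such $\psi$ set $H\psi=\Jj\partial\psi+\Ww\psi$ on
$\RR\setminus\ZZ$. The domain $\Dd(H)$ consists of the admissible $\psi$ for
which $\psi$ and $H\psi$ are square integrable. Self-adjointness is checked
after Proposition~\ref{prop-refl}.

\vspace{.1cm}

A solution at energy $z\in\CC$ is an admissible $\psi$ with $H\psi=z\psi$. The
transfer matrices, defined by $\psi(x)=\Tt^z(x,y)\psi(y)$, are entire in $z$.
The coefficient of the equation $\partial\psi=\Jj(\Ww-z)\psi$ is antisymmetric
for all $z$ and lies in $\so^*(2L)$ for real $z$. Hence $\Tt^z(x,y)$ is complex
orthogonal for all $z$ and lies in $\SO^*(2L)$ for real $z$.

\vspace{.1cm}

It is convenient to separate right and left movers. Set
$$
\Cc\;=\;\frac{1}{\sqrt2}
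\begin{pmatrix}\one&\one\\ \imath\one&-\imath\one\end{pmatrix}\;,\qquad
\Sigma\;=\;\begin{pmatrix}\one&0\\0&-\one\end{pmatrix}\;,\qquad
\Ss\;=\;\begin{pmatrix}0&\one\\ \one&0\end{pmatrix}\;.
$$
Then $\Cc$ is unitary, $\Cc^*\Jj\Cc=-\imath\Sigma$ and $\Cc^t\Cc=\Ss$. From now
on $H$, the jump matrices and the transfer matrices are conjugated by $\Cc$,
without change of notation. Thus the kinetic term is $-\imath\Sigma\partial$
and $\SO^*(2L)$ is replaced by
$$
\GM\;=\;\Cc^*\,\SO^*(2L)\,\Cc\;=\;
\left\{\Tt\,\left|\,\Tt^*\Sigma\Tt=\Sigma\,,\;\;\Tt^t\Ss\Tt=\Ss\right.\right\}\;.
$$
The second relation holds for the transfer matrices at all complex energies.
The group $\GM$ is stable under adjoints and transposes, and it contains
$\diag(U,\overline{U})$ for every $U\in{\rm U}(L)$. For admissible $\phi,\psi$
the function $\phi^*\Sigma\psi$ has no jumps, so that
\begin{equation}
\label{eq-Green}
\int_x^y\bigl((H\phi)^*\psi-\phi^*H\psi\bigr)\;=\;
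\imath\,\phi^*\Sigma\psi\,\Big|_x^y\;.
\end{equation}
If $\phi,\psi,H\phi,H\psi$ are square integrable near $+\infty$ or $-\infty$,
the boundary term there vanishes, because $\phi^*\Sigma\psi$ is integrable and
has a limit. For a solution, \eqref{eq-Green} reads
\begin{equation}
\label{eq-current}
\psi(x)^*\Sigma\psi(x)\,-\,\psi(y)^*\Sigma\psi(y)\;=\;
2\,\Im m(z)\int_x^y|\psi|^2\;.
\end{equation}
Let $\AM$ be the space of complex antisymmetric $L\times L$ matrices and
$\DM=\{Z\in\AM\,|\,\|Z\|\leq1\}$.

\begin{proposi}
\label{prop-refl}
For $\Im m(z)>0$ there are $R^z_\pm\in\AM$, analytic in $z$ and with
$\|R^z_\pm\|<1$, such that the solutions $\psi_\pm$ which are square integrable
on $\RR_\pm$ are exactly those with
\begin{equation}
\label{eq-L2sol}
\psi_+(0)\;=\;\begin{pmatrix}a\\R_+^za\end{pmatrix}\;,\qquad
\psi_-(0)\;=\;\begin{pmatrix}R_-^zb\\b\end{pmatrix}\;,\qquad a,b\in\CC^L\;.
\end{equation}
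Moreover, $R^z_\pm$ is the limit as $n\to\infty$ of a fixed rational function
of $\Tt^z(0,\pm n)$.
\end{proposi}

\noindent {\bf Proof.} We treat the sign $+$; for the other sign, exchange the
half-lines and the two components. Consider the $L$-dimensional space of
solutions whose lower component vanishes at $n\geq 1$. By \eqref{eq-current},
their initial values $\psi(0)=\binom ab$ satisfy
\begin{equation}
\label{eq-finite}
|a|^2-|b|^2\;\geq\;2\,\Im m(z)\int_0^n|\psi|^2\;.
\end{equation}
These values therefore form the graph $b=R_n^za$ of a contraction. It is the
quotient of the two left blocks of $\Tt^z(0,n)$ and hence analytic in $z$. For
two such solutions, $\phi^t\Ss\psi$ is constant and vanishes at $n$. Evaluating
at $0$ gives $R_n^z+(R_n^z)^t=0$.

Let $R$ be a limit point of $(R_n^z)_{n\geq1}$. By \eqref{eq-finite} and Fatou's
lemma, all solutions with initial value $\binom{a}{Ra}$ are square integrable
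on $\RR_+$. Conversely, a non-zero solution which is square integrable on
$\RR_+$ satisfies $|a|^2-|b|^2=2\,\Im m(z)\int_0^\infty|\psi|^2>0$, so these
solutions span a space of dimension at most $L$. Thus the graph of $R$
accounts for all of them. In particular $\|R\|<1$ and the limit point is
unique. Finally, a bounded pointwise limit of analytic functions is analytic.
\hfill $\Box$

\vspace{.2cm}

Variation of constants gives, for every admissible $\psi$,
\begin{equation}
\label{eq-Volterra}
\psi\;=\;\Tt^0(\,\cdot\,,0)\,\psi(0)\,+\,\Kk H\psi\;,\qquad
(\Kk g)(x)\;=\;\imath\int_0^xdy\;\Tt^0(x,y)\,\Sigma\,g(y)\;.
\end{equation}
On each $L^2([-l,l],\CC^{2L})$, $\Kk$ is a Volterra operator with bounded
kernel, so it is bounded and $\|\Kk^n\|^{1/n}\to0$. It follows from
\eqref{eq-Volterra} that the evaluation $\delta\psi=\psi(0)$ is bounded on
$\Dd(H)$ in the graph norm, and that $H$ is closed. By \eqref{eq-Green}, $H$ is
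symmetric. Now let $\Im m(z)>0$ and let $g\in L^2$ have compact support. The
two subspaces in \eqref{eq-L2sol} are complementary, so an admissible $\psi$
with $(H-z)\psi=g$ can be made square integrable at both ends by adding a
solution. Hence $H-z$ has dense range. So has $H-\overline{z}$, because $H$
commutes with time reversal ($\psi\mapsto\Jj\overline\psi$ in the original
basis). Thus $H$ is self-adjoint.

\section{Green's function and spectral multiplicity}
\label{sec-Green}

This section expresses the spectral measure of $H$ through $R^z_\pm$. Two
classical facts are used, see {\it e.g.} \cite{Dur}.

\vspace{.1cm}

\noindent (F1) A bounded analytic function on the upper half-plane has a limit
at $E+\imath0$ for almost every $E\in\RR$. The limit is non-zero almost
everywhere, unless the function vanishes identically.

\vspace{.1cm}

\noindent (F2) Let $\rho$ be a positive measure with
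$\int\rho(dE)(1+E^2)^{-1}<\infty$. As $\epsilon\downarrow0$, the functions
$E\mapsto\frac{\epsilon}{\pi}\int\rho(dE')\,|E'-E-\imath\epsilon|^{-2}$ converge
vaguely to $\rho$, and almost everywhere to the density of its absolutely
continuous part.

\vspace{.1cm}

We write $R^E_\pm\in\DM$ for the boundary values given by (F1), and set
$R^E_\pm=0$ where the limit does not exist. For a square matrix $X$ with
$\one-X$ invertible, introduce the Poisson kernel
\begin{equation}
\label{eq-Poisson}
P(X)\;=\;(\one-X)^{-1}+(\one-X^*)^{-1}-\one
\;=\;(\one-X^*)^{-1}(\one-X^*X)(\one-X)^{-1}\;.
\end{equation}
It is positive definite if $\|X\|<1$. Finally set $d(Z)=\rank(\one-Z^*Z)$.

\begin{theo}
\label{theo-spec}
The operator $H$ is unitarily equivalent to multiplication by $E$ on
$L^2(\RR,\mu)$, where the non-negative $2L\times2L$ matrix valued measure $\mu$
satisfies, for $\Im m(z)>0$,
\begin{equation}
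\label{eq-mu}
\int\mu(dE)\;\frac{\Im m(z)}{|E-z|^2}\;=\;\frac12\,P(\Rr^z)\;,\qquad
\Rr^z\;=\;\begin{pmatrix}0&R^z_-\\R^z_+&0\end{pmatrix}\;.
\end{equation}
For almost every $E$, the multiplicity of the absolutely continuous spectrum
at $E$ is equal to $d(R^E_+)+d(R^E_-)$.
\end{theo}

\noindent {\bf Proof.} Let
$\Gamma^z=(\delta(H-\overline z)^{-1})^*:\CC^{2L}\to L^2(\RR,\CC^{2L})$ be the
Green function with source at the origin. With the spectral projections
$\chi_{dE}(H)$, define
$\mu(dE)=(1+E^2)\,(\Gamma^\imath)^*\chi_{dE}(H)\,\Gamma^\imath$. Since
$\Gamma^z=(H-\imath)(H-z)^{-1}\Gamma^\imath$, the l.h.s. of \eqref{eq-mu} is
$\Im m(z)\,(\Gamma^z)^*\Gamma^z$.

The unitary equivalence follows from the spectral theorem once the range of
$\Gamma^\imath$ is shown to be cyclic. Let $\psi$ be orthogonal to the reducing
subspace generated by this range. We may assume that $\psi$ has bounded
spectral support, so that $\|H^n\psi\|\leq c^n\|\psi\|$. For all $n\geq0$ one
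has $\delta H^n\psi=(\Gamma^\imath)^*(H+\imath)H^n\psi=0$. Hence
\eqref{eq-Volterra} gives $\psi=\Kk^nH^n\psi$, which tends to $0$ on every
bounded interval. Thus $\psi=0$.

Next let us compute $\Gamma^z$. Given $v\in\CC^{2L}$, set
$w=\binom ab=\imath(\one-\Rr^z)^{-1}v$, and let $\phi$ be equal on $\RR_\pm$ to
the solution $\psi_\pm$ of \eqref{eq-L2sol}. Then
$\Sigma(\psi_+(0)-\psi_-(0))=(\one-\Rr^z)w=\imath v$. Applying \eqref{eq-Green}
on both half-lines, one finds for $\psi\in\Dd(H)$
$$
\langle\phi\,|\,(H-\overline z)\psi\rangle\;=\;
\imath\,\bigl(\psi_+(0)-\psi_-(0)\bigr)^*\Sigma\,\psi(0)\;=\;v^*\psi(0)\;.
$$
This means that $\phi=\Gamma^zv$. By \eqref{eq-current},
$$
2\,\Im m(z)\,\|\phi\|^2\;=\;|a|^2-|R_+^za|^2+|b|^2-|R_-^zb|^2
\;=\;|w|^2-|\Rr^zw|^2\;=\;v^*P(\Rr^z)v\;,
$$
which proves \eqref{eq-mu}.

By (F1) applied to $\det(\one-\Rr^z)$, the matrix $\one-\Rr^E$ is invertible for
almost every $E$. By (F2) applied to the measures $v^*\mu\,v$, the absolutely
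continuous part of $\mu$ then has the density $\frac1{2\pi}P(\Rr^E)$. The
multiplicity is the rank of this density, and by \eqref{eq-Poisson} this rank
is $d(\Rr^E)=d(R^E_+)+d(R^E_-)$.
\hfill $\Box$

\begin{lemma}
\label{lem-parity}
For $Z\in\AM$, the number $d(Z)$ has the same parity as $L$.
\end{lemma}

\noindent {\bf Proof.} Let $y\in\ker(\one-Z^*Z)$ and $x=\overline{Zy}$. From
$Z^*=-\overline Z$ one gets $Z^*Zx=\overline{ZZ^*Zy}=x$. Furthermore
$x^tZy=|Zy|^2=|y|^2$. Hence the alternating form $x^tZy$ is non-degenerate on
$\ker(\one-Z^*Z)$, and this space has even dimension.
\hfill $\Box$

\vspace{.2cm}

Together with Theorem~\ref{theo-spec}, this already shows:

\begin{coro}
\label{coro-odd}
For odd $L$ and every time reversal invariant potential, $H$ has absolutely
continuous spectrum of multiplicity at least $2$ on all of $\RR$.
\end{coro}

\section{The random model and the Coupling Hypothesis}
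\label{sec-random}

Let us now recall the model of \cite[Section~6]{SS}. The peaks sit at
$x_j=j+s$, with an independent offset $s\in[0,1)$. As $s$ only translates the
operator, we take $s=0$. Given integrable functions $\Ww_1,\ldots,\Ww_K$ on
$[0,1]$ with values in $\Jj\so^*(2L)$, the potential in \eqref{eq-Dirac} is
$$
\Ww(x)\;=\;\sum_{k=1}^K\lambda_{j,k}\,\Ww_k(x-j+1)\;,\qquad j-1<x<j\;.
$$
The pairs $\xi_j=(\lambda_j,\Vv_j)\in\RR^K\times\Jj\so^*(2L)$, $j\in\ZZ$, are
independent with common law $\pp=\pp_\Ww\times\pp_\Vv$. In \cite{SS} this law
has compact support, which will not be used. The transfer matrix over the
$j$th cell, including the jump at $j$, is a continuous function
$\Tt^z(\xi_j)=\Tt^z(j,j-1)$ of $\xi_j$. In the present basis, the assumption of
Theorem~\ref{theo-main} is the following.

\vspace{.2cm}

\noindent {\bf Coupling Hypothesis:} {\it For each $E\in\RR$, the matrices
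$\Tt^E(\xi)$ with $\xi\in\supp(\pp)$ generate a Zariski dense semigroup in
$\GM$.}

\vspace{.2cm}

Thus a polynomial in the matrix entries which vanishes on this semigroup
vanishes on $\GM$. The transposed matrices $\Tt^E(\xi)^t$ then generate a
Zariski dense semigroup as well.

\vspace{.1cm}

The ranges of the matrices $\binom Z\one$ with $Z\in\DM$ are exactly the
$L$-dimensional subspaces on which $v^*\Sigma v\leq0$ and the bilinear form
$v^t\Ss v'$ vanishes. Since $\GM$ preserves both forms, it acts continuously on
$\DM$ by
$$
\begin{pmatrix}A&B\\C&D\end{pmatrix}\cdot Z\;=\;(AZ+B)(CZ+D)^{-1}\;,
$$
and the inverse exists for every $Z\in\DM$, also if $\|Z\|=1$. By the last
claim of Proposition~\ref{prop-refl}, $R^z_+$ is a Borel function of
$(z,\xi_1,\xi_2,\ldots)$ and $R^z_-$ is a Borel function of
$(z,\xi_0,\xi_{-1},\ldots)$. The same then holds for the boundary values.

\begin{proposi}
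\label{prop-recursion}
For almost every $E\in\RR$, one has almost surely
$$
R^E_+(\xi_1,\xi_2,\ldots)\;=\;\Tt^E(\xi_1)^t\cdot R^E_+(\xi_2,\xi_3,\ldots)\;,
$$
$$
R^E_-(\xi_0,\xi_{-1},\ldots)\;=\;\Tt^E(\xi_0)\cdot R^E_-(\xi_{-1},\xi_{-2},\ldots)\;.
$$
\end{proposi}

\noindent {\bf Proof.} First let $\Im m(z)>0$, and let a prime denote the
shifted argument. Square integrability of a solution at $\pm\infty$ does not
depend on the base point. Hence $\Tt^z(\xi_0)$ maps the range of
$\binom{R_-'}{\one}$ onto that of $\binom{R_-}{\one}$, and
$\Tt^z(\xi_1)^t=\Ss\,\Tt^z(\xi_1)^{-1}\Ss$ maps the range of
$\binom{R_+'}{\one}$ onto that of $\binom{R_+}{\one}$. In terms of the blocks of
the respective matrix, $R_\pm(CR_\pm'+D)=AR_\pm'+B$. By (F1) and Fubini's
theorem, for almost every $E$ the boundary values of $R_\pm$ and $R'_\pm$ exist
almost surely. The identity then passes to the limit.
\hfill $\Box$

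\section{The number of conducting channels}
\label{sec-channels}

The recursion of Proposition~\ref{prop-recursion} alone implies
$d(R^E_\pm)\leq1$. This is a statement about random products in $\GM$, and its
proof needs two algebraic lemmas. The first one writes the action of a
transfer matrix in terms of its scattering data, which stay bounded however
large the matrix is.

\begin{lemma}
\label{lem-scatter}
For every $\Tt\in\GM$ there are $L\times L$ matrices $r,\tau,q$ of norm at most
$1$ such that
\begin{equation}
\label{eq-scatter}
\one-r^*r\;=\;\tau^*\tau\;,\qquad
\Tt\cdot Z\;=\;r\,+\,\tau^tZ(\one+qZ)^{-1}\tau\quad\mbox{for }Z\in\DM\;.
\end{equation}
\end{lemma}

\noindent {\bf Proof.} Set $r=BD^{-1}=\Tt\cdot0$, $\tau=D^{-1}$ and $q=D^{-1}C$.
The relations $D^*D-B^*B=\one$ and $DD^*-CC^*=\one$ give
$\one-r^*r=\tau^*\tau$ and $\one-qq^*=\tau\tau^*$, and with them the norm
bounds. Evaluating $\Tt^t\Ss\Tt=\Ss$ between $\binom0\one$ and $\binom Z\one$
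gives $B^t(CZ+D)+D^t(AZ+B)=Z$. Now multiply by $\tau^t$ from the left and by
$(CZ+D)^{-1}=(\one+qZ)^{-1}\tau$ from the right, and use $r^t=-r$.
\hfill $\Box$

\begin{lemma}
\label{lem-Zariski}
Suppose that a non-empty subset of $\DM$ is mapped into itself by a Zariski
dense semigroup in $\GM$. If a complex polynomial $Q$ in the matrix entries
vanishes on this subset, then it vanishes on $\AM$.
\end{lemma}

\noindent {\bf Proof.} Fix $Y$ in the subset and let $m$ be the degree of $Q$.
Then $\det(CY+D)^m\,Q(\Tt\cdot Y)$ is a polynomial in the entries of $\Tt$ which
vanishes on the semigroup. Hence $Q(\Tt\cdot Y)=0$ for all $\Tt\in\GM$.
Replacing $\Tt$ by $\Tt\diag(e^{\imath\theta}\one,e^{-\imath\theta}\one)$ shows
that the polynomial $\zeta\mapsto\det(\zeta CY+D)^m\,Q(\Tt\cdot(\zeta Y))$
vanishes on the unit circle, and therefore at $\zeta=0$. Thus $Q$ vanishes on
the orbit $\GM\cdot0$. For $Z\in\AM$, the matrix
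$\left(\begin{smallmatrix}0&Z\\Z^*&0\end{smallmatrix}\right)$ lies in the Lie
algebra of $\GM$, and its exponential sends $0$ to $Z+{\cal O}(\|Z\|^2)$. By the
inverse function theorem the orbit contains a neighborhood of $0$ in $\AM$,
and the claim follows.
\hfill $\Box$

\begin{theo}
\label{theo-rank}
Let $(\xi_n)_{n\geq1}$ be i.i.d. Let $g_n=g(\xi_n)\in\GM$ and
$Z_n=\Phi(\xi_{n+1},\xi_{n+2},\ldots)\in\DM$ be given by measurable functions
$g$ and $\Phi$, and suppose that $Z_0=g_1\cdot Z_1$ almost surely. If the
support of the law of $g_1$ generates a Zariski dense semigroup in $\GM$, then
$d(Z_0)\leq1$ almost surely.
\end{theo}

\noindent {\bf Proof.} Let $\nu$ be the common law of the $Z_n$. As $g_1$ and
$Z_1$ are independent and the action is continuous, $\supp(\nu)$ is mapped into
itself by the support of the law of $g_1$. By Lemma~\ref{lem-Zariski}, a
polynomial which vanishes $\nu$-almost everywhere therefore vanishes on $\AM$.

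Set $h_n=g_1\cdots g_n$, so that $Z_0=h_n\cdot Z_n$, and
$m_n=\EE(Z_0\,|\,\xi_1,\ldots,\xi_n)$. Since $Z_0$ is a bounded measurable
function of $(\xi_n)_{n\geq1}$, the martingale convergence theorem states that
$\EE\,\|Z_0-m_n\|\to0$. The pair $(h_n,m_n)$ is independent of $Z_n$, so that
$\EE\int\nu(dZ)\,\|h_n\cdot Z-m_n\|=\EE\,\|Z_0-m_n\|$. Hence
$$
\EE\int\nu(dZ)\;\|h_n\cdot Z-Z_0\|\;\leq\;2\;\EE\,\|Z_0-m_n\|\;\longrightarrow\;0\;.
$$
Along a subsequence, it thus holds almost surely that $h_n\cdot Z\to Z_0$ for
$\nu$-almost every $Z$.

Fix a realization with this property, so that $Z_0$ is now a fixed matrix.
Along a further subsequence, the matrices $r_n,\tau_n,q_n$ associated to $h_n$
by Lemma~\ref{lem-scatter} converge to some $r,\tau,q$ with
$\one-r^*r=\tau^*\tau$. By Cramer's rule,
$$
Q(Z)\;=\;\det(\one+qZ)^2\,\Bigl(r-Z_0+\tau^tZ(\one+qZ)^{-1}\tau\Bigr)
$$
is a matrix of polynomials which vanishes wherever the determinant does. At
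$\nu$-almost every other point it vanishes as well, by taking the limit in
\eqref{eq-scatter}. Consequently $Q=0$ on $\AM$. The terms of order zero and
one at $Z=0$ give
$$
r\;=\;Z_0\;,\qquad\tau^tZ\,\tau\;=\;0\quad\mbox{for all }Z\in\AM\;.
$$
The second identity says that every alternating form vanishes on the range of
$\tau$, so this range has dimension at most one. The first one gives
$\one-Z_0^*Z_0=\tau^*\tau$, completing the proof.
\hfill $\Box$

\vspace{.2cm}

\noindent {\bf Proof of Theorem~\ref{theo-main}, except for purity.} By
Proposition~\ref{prop-recursion} and the Coupling Hypothesis,
Theorem~\ref{theo-rank} applies to $R^E_+$ and to $R^E_-$ for almost every $E$.
By Fubini's theorem, almost surely $d(R^E_\pm)\leq1$ for almost every $E$.
According to Lemma~\ref{lem-parity}, both ranks are then $0$ if $L$ is even and
$1$ if $L$ is odd. By Theorem~\ref{theo-spec}, the absolutely continuous
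multiplicity is $0$ or $2$ respectively, at almost every $E\in\RR$.
\hfill $\Box$

\section{Absence of singular spectrum}
\label{sec-Absence}

Throughout this section $L$ is odd and $1<p<2$. The invariant probability
measures on ${\rm U}(L)$, on the unit sphere of $\CC^L$ and on the unit circle
are denoted by $dU$, $du$ and $d\zeta$. The constant
$c_p=\int du\,|u_1|^{2-2p}$ is finite: it equals $1$ for $L=1$, and otherwise
the coordinate $u_1$ has a bounded density on the unit disc. The main point is
the following estimate, which is uniform as the norms of $Z_\pm$ approach $1$.

\begin{proposi}
\label{prop-average}
Let $Z_\pm\in\AM$ with $\|Z_\pm\|<1$. Then
$$
\int dU\;\bigl(\Tr P(UZ_-U^tZ_+)\bigr)^p\;\leq\;L^p\,c_p\;.
$$
\end{proposi}

\noindent {\bf Proof.} Write $X_U=UZ_-U^tZ_+$. We first show that, for every
unit vector $u$,
\begin{equation}
\label{eq-duality}
\int dU\;\bigl(u^*P(X_U)u\bigr)^p\;=\;\int dU\;\bigl(u^*P(X_U)u\bigr)^{1-p}\;.
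\end{equation}
Consider the unitaries $U_\zeta=\one+(\zeta-1)uu^*$ with $|\zeta|=1$. The measure
$dU$ is invariant under $U\mapsto U_\zeta U$, and $UZ_-U^t$ satisfies the same
assumptions as $Z_-$. It is hence sufficient to prove \eqref{eq-duality} with
$U$ replaced by $U_\zeta$ and $dU$ by $d\zeta$.

Set $a=(\one-Z_-Z_+)^{-1}u$ and $F=u^*a$. Because
$2\,\Re e(F)-1=u^*P(Z_-Z_+)u>0$, the number $f=1-F^{-1}$ satisfies $|f|<1$. By
the antisymmetry of $Z_\pm$,
$$
u^tZ_+a\;=\;a^tZ_+a\,-\,(Z_+a)^tZ_-^t(Z_+a)\;=\;0\;,
$$
so that $U_\zeta^tZ_+a=Z_+a$. Therefore
$(\one-X_{U_\zeta})a=a-U_\zeta(a-u)=F(1-\zeta f)\,u$. This gives
$u^*(\one-X_{U_\zeta})^{-1}u=(1-\zeta f)^{-1}$, and thus
$$
u^*P(X_{U_\zeta})u\;=\;\frac{1-|f|^2}{|1-\zeta f|^2}\;=\;|\varphi'(\zeta)|\;,
\qquad
\varphi(\zeta)\;=\;\frac{\overline f-\zeta}{1-f\zeta}\;.
$$
The map $\varphi$ is an involution of the unit circle, so
$|\varphi'\circ\varphi|=|\varphi'|^{-1}$. Changing variables by $\varphi$ shows
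$\int d\zeta\,|\varphi'|^{1-p}=\int d\zeta\,|\varphi'|^{p}$ (the classical
symmetry of the spherical functions of the disc). This proves
\eqref{eq-duality}.

Now the parity of $L$ enters. The antisymmetric matrix $Z_+$ has a unit vector
$e$ in its kernel. Then $X_Ue=0$ and $e^*P(X_U)e=1$ by \eqref{eq-Poisson}. Hence
the positive matrix $P(X_U)$ has an eigenvalue which is at least $1$. If $w$ is
a corresponding unit eigenvector, then $u^*P(X_U)u\geq|w^*u|^2$ for all $u$.
Consequently $\int du\,(u^*P(X_U)u)^{1-p}\leq c_p$ for every $U$. As
$\Tr P(X_U)=L\int du\;u^*P(X_U)u$, Jensen's inequality and \eqref{eq-duality}
give
$$
\int dU\,\bigl(\Tr P(X_U)\bigr)^p\;\leq\;
L^p\int du\int dU\,\bigl(u^*P(X_U)u\bigr)^{1-p}\;\leq\;L^p\,c_p\;,
$$
as claimed.
\hfill $\Box$

\begin{theo}
\label{theo-pure}
Let $L$ be odd. Fix $\Ww$ and the jump matrices $\Mm_j$, $j\neq0$, arbitrarily
as in {\rm Section~\ref{sec-refl}}. Then, for Haar almost every $\Mm_0\in\GM$,
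the spectrum of $H$ is purely absolutely continuous and the density of
$\Tr\mu$ is locally in $L^p$.
\end{theo}

\noindent {\bf Proof.} The diagonal blocks of $(\one-\Rr^z)^{-1}$ are
$(\one-R^z_-R^z_+)^{-1}$ and its transpose $(\one-R^z_+R^z_-)^{-1}$. Hence the
trace of \eqref{eq-mu} reads
$$
\int\Tr\mu(dE)\;\frac{\Im m(z)}{|E-z|^2}\;=\;\Tr P(R^z_-R^z_+)\;.
$$
Let $\rho_n(E)$ be the value of this function at $z=E+\frac{\imath}{n}$, and
consider the Borel function
$$
I(\Mm_0)\;=\;\liminf_{n\to\infty}\int\frac{dE}{1+E^2}\;\rho_n(E)^p\;.
$$
If $I(\Mm_0)<\infty$, a subsequence of $(\rho_n)$ converges weakly in
$L^p(\RR,(1+E^2)^{-1}dE)$. By (F2) its limit is a density of $\pi\Tr\mu$, and
then $H$ is purely absolutely continuous by Theorem~\ref{theo-spec}.

Now replace $\Mm_0$ by $\diag(U,\overline U)\Mm_0$. Since $\psi(0)=\Mm_0\psi(0-)$,
it follows from \eqref{eq-L2sol} that $R^z_+$ is unchanged, while $R^z_-$
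becomes $UR^z_-U^t$. Fatou's lemma and Proposition~\ref{prop-average} thus
imply
$$
\int dU\;I\bigl(\diag(U,\overline U)\Mm_0\bigr)\;\leq\;\pi\,L^p\,c_p
\qquad\mbox{for every }\Mm_0\in\GM\;.
$$
So the indicator function $\chi$ of the set $\{I=\infty\}$ satisfies
$\int dU\,\chi(\diag(U,\overline U)\Mm_0)=0$ for every $\Mm_0$. Integrating over
$\Mm_0$ with the left Haar measure of $\GM$ and exchanging the integrals shows
that this set has Haar measure zero.
\hfill $\Box$

\vspace{.2cm}

\noindent {\bf Proof of purity in Theorem~\ref{theo-main}(ii).} The Jacobian of
$\exp:\so^*(2L)\to\SO^*(2L)$ with respect to the Lebesgue and Haar measures is
real analytic and does not vanish at $0$. Hence $\exp$ is a local
diffeomorphism outside a closed null set, and preimages of Haar null sets are
Lebesgue null sets. If the law of $\Jj\Vv_0$ is absolutely continuous, then so
is the law of $\Mm_0=\Cc^*e^{\Jj\Vv_0}\Cc$ with respect to the Haar measure.
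Furthermore $\Vv_0$ is independent of all other random variables, and $I$ is
jointly measurable in all of them. By the preceding proof and Fubini's
theorem, $I<\infty$ almost surely, and then $H$ has no singular spectrum.
\hfill $\Box$

\end{document}
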